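\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rad}{\mathrm{rad}}
\allowdisplaybreaks

\begin{document}

\title[Symmetry for CKN inequalities of every order]
{Stein-Weiss inequalities with a negative exponent and Caffarelli-Kohn-Nirenberg inequalities with singular weights: symmetry at every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26D10, 35B06, 35J30, 45G15}
\keywords{Stein-Weiss inequality; Higher-order Caffarelli-Kohn-Nirenberg inequality; Rearrangement; Symmetry of extremal functions; Sharp constants}

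\begin{abstract}
We prove that the extremal functions of C.-S. Lin's higher-order Caffarelli-Kohn-Nirenberg inequality
\[
\int_{\R^N}|x|^{-2a}|D^m u|^2\dd x\geq \mathcal S\Big(\int_{\R^N}|x|^{-bp}|u|^p\dd x\Big)^{2/p}
\]
exist and are radial for every order $m$, every dimension $N>2m$, every $0<a<\frac N2-m$ and every admissible $p>2$, including the critical one. For each $a<0$, symmetry fails for some $p$. The symmetry theorem also holds for $(-\Delta)^{s/2}$ with any real order $s$. It comes from a rearrangement inequality for the Stein-Weiss operator with one \emph{increasing} weight. Moreover, for $(-\Delta)^{s/2}$ with $s>\frac12$ we show that all positive solutions of the Euler-Lagrange system are radial, with no condition at zero or infinity if $p$ is subcritical. Finally, we obtain an explicit sharp weighted inequality of each order $0<s<N-1$.
\end{abstract}

\maketitle

\section{{\bfseries Introduction and main results}}

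Throughout, $N\ge2$, functions are real-valued, $p'=\frac{p}{p-1}$, $I_s=(-\Delta)^{-s/2}$ is the Riesz potential, and $h^*$ is the symmetric decreasing rearrangement of $|h|$.

\subsection{Stein-Weiss inequality}

We start from the doubly weighted form of the Hardy-Littlewood-Sobolev inequality, proved in \cite{SW58}.

\begin{proposition}
{\bfseries (Stein-Weiss inequality).} Suppose $0<\lambda<N$, $r,q>1$, $\frac1r+\frac1q\ge1$, $\alpha<\frac N{r'}$, $\beta<\frac N{q'}$, $\alpha+\beta\ge0$ and $\frac1r+\frac1q+\frac{\lambda+\alpha+\beta}N=2$. Then
\begin{equation}\label{SW}
\Big|\int_{\R^N}\int_{\R^N}\frac{f(x)g(y)}{|x|^\alpha|x-y|^\lambda|y|^\beta}\dd x\dd y\Big|\le C\|f\|_r\|g\|_q .
\end{equation}
\end{proposition}

If $\alpha,\beta\ge0$, the three factors of the kernel are nonincreasing. Under this assumption Lieb \cite{Lieb83} obtained symmetric extremal functions from the Riesz rearrangement inequality, and Jin and Li \cite{JL06} proved symmetry of solutions by moving planes. The explicit extremals found for $\lambda=N-2$ by Chen and Li \cite{CL08} and by Deng and Tian \cite{DT24} lie in the same range. However, \eqref{SW} allows one exponent to be negative. Existence of extremals is then known in certain cases \cite{DDS19}, but one weight is increasing and neither symmetry argument applies.

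We settle the case in which the negative exponent is attached to an $L^2$ function. Write $r=2$, $q=p'$, $\lambda=N-s$, $\alpha=-a$, $\beta=b$. For $q<2$ the admissible range becomes
\begin{equation}\label{range}
\begin{gathered}
0<s<N,\qquad -\tfrac N2<a<\tfrac N2-s,\qquad a\le b<a+s,\\
p=\frac{2N}{N-2(s+a-b)}\in(2,\infty).
\end{gathered}
\end{equation}
We set $\delta=\frac N2-s-a=\frac Np-b>0$. Note that $a\geq0$ forces $s<\frac N2$.

\begin{theorem}\label{thmR}
Assume \eqref{range} and $a>0$. If $|x|^{b-a}h\in L^{p'}(\R^N)$, then
\begin{equation}\label{rearr}
\big\||x|^aI_s(|y|^{-a}h)\big\|_2\le\big\||x|^aI_s(|y|^{-a}h^*)\big\|_2,
\end{equation}
with equality only if $h=\pm h^*$. Whenever $r=2$, $q<2$ and $\alpha<0$, the sharp constant in \eqref{SW} is attained and every extremal pair $(f,g)$ is radial.
\end{theorem}

Here the optimal $f$ is a multiple of $|x|^aI_s(|y|^{-b}g)$, and it need not be monotone. This is why only one of the two functions is rearranged. The Euler-Lagrange equations can be written as
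\begin{equation}\label{sys}
u=I_s\big(|x|^{2a}v\big),\qquad v=I_s\big(|x|^{-bp}u^{p-1}\big)\qquad\text{in }\R^N\setminus\{0\}.
\end{equation}
Although the first equation has a H\'enon weight, symmetry is not limited to extremals.

\begin{theorem}\label{thmL}
Assume \eqref{range}, $a>0$ and $s>\frac12$. Let $u,v\in C(\R^N\setminus\{0\})$ be positive and solve \eqref{sys}. If $b=a$, assume in addition that $|x|^\delta u$ is bounded or that $|x|^{-b}u\in L^p(\R^N)$. Then $u$ and $v$ are radial.
\end{theorem}

Singular solutions are included. For $s=2$, the system \eqref{sys} holds for every positive classical solution of
\begin{equation}\label{pde}
-\Delta u=|x|^{2a}v,\qquad-\Delta v=|x|^{-bp}u^{p-1}\qquad\text{in }\R^N\setminus\{0\},
\end{equation}
see Remark \ref{rempde}.

\subsection{Caffarelli-Kohn-Nirenberg inequality}

For an integer $0\le m\le s$ consider
\begin{equation}\label{CKN}
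\mathcal E(u):=\int_{\R^N}|x|^{-2a}\big|D^m(-\Delta)^{\frac{s-m}2}u\big|^2\dd x\ \ge\ \mathcal S\Big(\int_{\R^N}|x|^{-bp}|u|^p\dd x\Big)^{2/p},
\end{equation}
with the rotation invariant norm $|D^mw|^2=\sum_{i_1,\dots,i_m}|\partial_{i_1}\cdots\partial_{i_m}w|^2$. We denote by $\mathcal S$ the sharp constant and by $\mathcal S_{\rad}$ the sharp constant for radial functions. Extremals are sought in the completion of $C_0^\infty(\R^N\setminus\{0\})$ under $\mathcal E$, which contains $C_0^\infty(\R^N)$.

For $m=0$, \eqref{CKN} is the dual form of \eqref{SW} with $r=2$. For $m=s=1$ it is the Caffarelli-Kohn-Nirenberg (CKN) inequality \cite{CKN84}, and for $m=s\ge2$ it is the extension due to Lin \cite{Li86}. When $m=s$, the restriction $a>-\frac N2$ is not needed.

The first-order theory is complete. Chou and Chu \cite{CC93} and Horiuchi \cite{Ho97} proved symmetry for $a\ge0$. Catrina and Wang \cite{CW01} showed that it fails for each $a<0$ if $b$ is close to $a$. The exact threshold is the curve of Felli and Schneider \cite{FS03}, by the theorem of Dolbeault, Esteban and Loss \cite{DEL16}. Fan, Li and Zhang \cite{FLZ26} recently extended this to other Lebesgue norms of the gradient.

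At higher order, existence of extremals was studied in \cite{SzW12,CM11,Do18}, and Caldiroli and Musina \cite{CM11} found symmetry breaking for the weighted Laplacian ($m=0$, $s=2$). For that operator Deng and Tian \cite{DT24} classified the extremals on the curve $2a=-bp\in(-2,0)$, which lies in Lieb's range $a\le0\le b$. They transferred the result to $\mathrm{div}(|x|^\alpha\nabla u)$, and pointed out the lack of optimal symmetry results for the standard second-order inequality. We know of no published counterpart of the Chou-Chu theorem covering $a>0$, even for $\Delta u$ or $D^2u$. Horiuchi's change of variable $x\mapsto|x|^{\kappa-1}x$ does not preserve these operators.

Our main result gives this counterpart at every order.

\begin{theorem}\label{thmM}
Assume \eqref{range}, $a>0$ and $0\le m\le s$. Then $\mathcal S=\mathcal S_{\rad}$, and this constant is attained. Every extremal function $u$ of \eqref{CKN} is radial and has a strict sign, and $|x|^{-a}|u|$ is nonincreasing in $|x|$.
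\end{theorem}

The next theorem identifies all weights for which symmetry holds independently of $b$.

\begin{theorem}\label{thmO}
Let $0<s<\frac N2$ and $a<\frac N2-s$, and consider the property
\begin{center}
{\rm(P)}\quad for every $b\in(a,a+s)$, all extremal functions of \eqref{CKN} are radial.
\end{center}
For Lin's inequality $(m=s)$, {\rm(P)} holds if and only if $a\ge0$. For $m=0$ and $a>-\frac N2$, {\rm(P)} holds if and only if $a\notin(-s,0)$. When {\rm(P)} fails, extremals exist and are all nonradial for every $b>a$ close enough to $a$.
\end{theorem}

Along one curve of parameters the radial problem can be solved in closed form.

\begin{theorem}\label{thmE}
Let $0<s<N-1$ and $p=\frac{2(N-1)}{N-1-s}$. Then
\[
\int_{\R^N}|x|^{s-1}|(-\Delta)^{\frac s2}u|^2\dd x\ge
\frac{\Gamma(N-1+s)}{\Gamma(N-1-s)}
\left(\frac{|\Sph|\,\Gamma(N-1)^2}{\Gamma(2N-2)}\right)^{\frac s{N-1}}
\Big(\int_{\R^N}\frac{|u|^p}{|x|}\dd x\Big)^{\frac2p}.
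\]
Equality holds exactly for $u=A(c+|x|)^{-(N-1-s)}$ with $A\in\R$ and $c>0$.
\end{theorem}

The case $s=1$ is in \cite{Lieb83} and the case $s=2$ is in \cite{DT24}. By duality we obtain an explicit sharp Stein-Weiss inequality for each $1<\lambda<N$. One of its exponents is negative when $\lambda>N-1$.

\begin{remark}\rm
The main idea is to write the Green operator of \eqref{CKN}, after conjugation by $|x|^a$, in terms of the \emph{unweighted} potential $I_{2s}$. For $m=0$ it equals $I_{2s}$ composed with an average of dilations and rotations with respect to a \emph{positive} measure. For $m\ge1$ it is bounded above by such an operator, with equality on radial functions. Dilations and rotations map centered balls to centered balls, so the Riesz inequality applies to each term of the average.

We do not determine the exact threshold in $b$ when (P) fails, and we do not treat $L^r$ norms of the derivatives with $r\ne2$. The conjecture in \cite{DT24} concerns a different operator and is not considered here.
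\end{remark}

\subsection{Structure of the paper}
Section \ref{secC} diagonalizes $\mathcal E$ on the cylinder. Section \ref{secP} constructs the positive measure. Theorems \ref{thmR} and \ref{thmM} are proved in Section \ref{secM}, and Theorem \ref{thmL} in Section \ref{secL}. Section \ref{secO} contains the proofs of Theorems \ref{thmO} and \ref{thmE}.

\section{{\bfseries Reduction to the cylinder}}\label{secC}

Write $x=e^t\omega$ with $(t,\omega)\in\mathcal C=\R\times\Sph$. An operator on $\mathcal C$ has \emph{symbol} $A(k,\xi)$ if it multiplies $e^{i\xi t}Y_k(\omega)$ by $A(k,\xi)$ for every spherical harmonic $Y_k$ of degree $k$. We use the same letter for the operator and its symbol. Put
\[
\nu=\tfrac{N-2}2,\qquad X=k+\nu,\qquad c_k=k(k+N-2)=X^2-\nu^2,
\]
and, for $|\theta|<\frac N2$,
\[
L(\theta)=\log\Big|\Gamma\Big(\frac{X+1+\theta+i\xi}2\Big)\Big|^2,\qquad P_\theta(k,\xi)=4^\theta e^{L(\theta)-L(-\theta)} .
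\]
Thus $P_{-\theta}=P_\theta^{-1}$. The integral formula for the trigamma function gives
\begin{gather}
L''(\theta)=\int_0^\infty\frac{t\,e^{-(X+\theta)t}}{\sinh t}\cos\xi t\dd t,\label{Lpp}\\
\partial_X\log P_a=L'(a)-L'(-a)=2\int_0^\infty e^{-Xt}\,\frac{\sinh at}{\sinh t}\cos\xi t\dd t.\label{dP}
\end{gather}

We use the classical diagonalization of the Fourier transform, see \cite[Chapter IV]{SW71} and \cite{Ya99}. The unitary Fourier transform of $|x|^{-N/2+\theta+i\xi}Y_k$ is
\[
(-i)^k2^{\theta+i\xi}\,\frac{\Gamma(\frac{X+1+\theta+i\xi}2)}{\Gamma(\frac{X+1-\theta-i\xi}2)}\,|y|^{-N/2-\theta-i\xi}Y_k .
\]
Hence the coefficients of two functions $F,W$ on $\mathcal C$ satisfy
\begin{equation}\label{FT}
|W_k(-\xi)|^2=P_\theta\,|F_k(\xi)|^2\quad\text{if}\quad \big(|x|^{-N/2+\theta}F\big)^\wedge=|y|^{-N/2-\theta}W .
\end{equation}
In particular, for $0<\theta<\frac N2$,
\begin{equation}\label{Riesz}
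P_\theta^{-1}F=|x|^{N/2-\theta}I_{2\theta}\big(|y|^{-N/2-\theta}F\big),
\end{equation}
so the kernel of $P_\theta^{-1}$ is a positive multiple of $(\cosh(t-t')-\omega\cdot\omega')^{\theta-N/2}$.

For an operator $\phi$ with a symbol, let $T\phi=\sum_i\omega_i\,\phi\,\omega_i$, a construction also used by Frank and Lieb \cite{FL12}. It multiplies the kernel of $\phi$ by $\omega\cdot\omega'$. Let $Z_k$ be the zonal polynomial of degree $k$ with $Z_k(1)=1$. By the Funk-Hecke formula,
\begin{equation}\label{Tm}
(T^m\phi)(k)=\sum_j\tau_j\phi(j),\qquad\text{where}\quad z^mZ_k(z)=\sum_j\tau_jZ_j(z).
\end{equation}
The three-term recurrence shows that $\tau_j\ge0$, $\sum_j\tau_j=1$, and $\tau_j=0$ for $|j-k|>m$.

\begin{lemma}\label{lemC}
Assume \eqref{range} and write $u=|x|^{-\delta}V$. Then $\||x|^{-b}u\|_p=\|V\|_{L^p(\mathcal C)}$ and
\begin{equation}\label{M}
\mathcal E(u)=\langle V,MV\rangle,\qquad M=P_{s+a}\,T^m(P_a^{-1})\asymp(1+k^2+\xi^2)^s .
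\end{equation}
The constant $\mathcal S_{\rad}$ is attained, and so is $\mathcal S$ if $b>a$. For $m=s$, these existence statements hold for all $a<\frac N2-s$.
\end{lemma}

\begin{proof}
Write $\hat u=|y|^{-N/2-s-a}W$. The components of $D^m(-\Delta)^{(s-m)/2}u$ have Fourier transforms $i^m|y|^{-N/2-a}\omega_{i_1}\cdots\omega_{i_m}W$. So \eqref{FT} with $\theta=a$ gives $\mathcal E(u)=\langle W,T^m(P_a^{-1})W\rangle$. Then \eqref{FT} with $\theta=s+a$ gives the formula for $M$. The two-sided bound follows from Stirling's formula and \eqref{Tm}. Thus the energy space is $H^s(\mathcal C)$. For $m=s$ this last fact holds for every $a<\frac N2-s$, by iterating the weighted Hardy inequality.

The exponent $p$ is subcritical for $H^s(\R)$ because $N\ge2$, and for $H^s(\mathcal C)$ if $b>a$. In either space take a minimizing sequence with $\|V_n\|_p=1$, and call the infimum $S$. By Lions' vanishing lemma, after translations in $t$ a subsequence converges weakly and a.e.\ to some $V\ne0$. With $\vartheta=\|V\|_p^p$, the Brezis-Lieb lemma gives
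\[
S\ge\langle V,MV\rangle+S(1-\vartheta)^{2/p}\ge S\big(\vartheta^{2/p}+(1-\vartheta)^{2/p}\big).
\]
Hence $\vartheta=1$ and $V$ is a minimizer.
\end{proof}

For the dual problem set
\[
\mu=\tfrac N2+s,\qquad h=|x|^{-\mu}F,\qquad\mathcal Q(h)=\langle F,M^{-1}F\rangle .
\]
Then $\|F\|_{L^{p'}(\mathcal C)}=\||x|^{b-a}h\|_{p'}$, and therefore
\begin{equation}\label{dual}
\mathcal S^{-1}=\sup_{h\ne0}\frac{\mathcal Q(h)}{\||x|^{b-a}h\|_{p'}^2}.
\end{equation}
The supremum over radial $h$ is $\mathcal S_{\rad}^{-1}$. If $V$ is extremal, then $MV$ is a positive multiple of $F=|V|^{p-2}V$, and this $F$ attains \eqref{dual}. For $m=0$, \eqref{FT} with $\theta=-s-a$ and $\theta=-a$ gives
\begin{equation}\label{Q0}
\mathcal Q(h)=\big\||x|^aI_s(|y|^{-a}h)\big\|_2^2 .
\end{equation}

\section{{\bfseries Positive averages of dilations and rotations}}\label{secP}

In this section \eqref{range} holds and $a>0$. An element $\gamma=(\tau,O)$ of $\mathbb G=\R\times SO(N)$ acts by $\gamma x=e^\tau Ox$. A finite measure $R$ on $\mathbb G$ defines the operator $F\mapsto\int F\circ\gamma\dd R(\gamma)$ on $\mathcal C$. We write $\widehat R$ for its symbol when it has one. Convolution of measures corresponds to multiplication of symbols.

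\begin{lemma}\label{lem1}
There is a finite positive measure $\mathfrak n$ on $\mathbb G$ such that $R_0=\sum_{j\ge0}\mathfrak n^{*j}/j!$ satisfies
\[
\widehat{R_0}=\frac{P_sP_a}{P_{s+a}} .
\]
The measure $R_0$ is invariant under $\gamma\mapsto\gamma^{-1}$, and $\int e^{\eta|\tau|}\dd R_0<\infty$ for $\eta<\delta$. Moreover $\mathfrak n\ge c\dd\tau\dd O$ on $[1,2]\times SO(N)$ for some $c>0$.
\end{lemma}

\begin{proof}
By \eqref{Lpp},
\[
\log\frac{P_sP_a}{P_{s+a}}=\int_0^s\!\!\int_0^a\big[L''(-\theta_1-\theta_2)-L''(\theta_1+\theta_2)\big]\dd\theta_1\dd\theta_2=\int_\R n(\tau)e^{-X|\tau|}e^{i\xi\tau}\dd\tau,
\]
where $n$ is even and
\[
n(\tau)=\frac{\sinh((s+a)\tau)-\sinh s\tau-\sinh a\tau}{\tau\sinh\tau}>0\qquad(\tau>0).
\]
The positivity is where $a>0$ is used. Also $n(\tau)e^{-\nu|\tau|}\le Ce^{-\delta|\tau|}$.

Let $H_\sigma$ be the heat kernel on $SO(N)$ generated by the sum of the squares of the infinitesimal rotations $x_i\partial_j-x_j\partial_i$, $i<j$. It is a smooth, strictly positive probability density, invariant under inversion. This sum of squares acts on $\Sph$ as the Laplace-Beltrami operator, so
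\[
\int Y_k(O\omega)H_\sigma(O)\dd O=e^{-\sigma c_k}Y_k(\omega).
\]
Define $\mathfrak n$ by the density
\[
n(\tau)\int_0^\infty\frac{|\tau|}{\sqrt{4\pi\sigma^3}}\,e^{-\frac{\tau^2}{4\sigma}-\sigma\nu^2}H_\sigma(O)\dd\sigma .
\]
Since $c_k+\nu^2=X^2$, the subordination formula for $e^{-X|\tau|}$ shows that $\widehat{\mathfrak n}=\log(P_sP_a/P_{s+a})$. The $\tau$-marginal of $\mathfrak n$ is $n(\tau)e^{-\nu|\tau|}\dd\tau$, and all assertions follow.
\end{proof}

To treat the full derivative, set
\[
\phi=P_a^{-1},\qquad\Phi_j(\xi)=(T^j\phi)(0,\xi)>0,\qquad\rho(\xi)=\Phi_0(\xi)/\Phi_m(\xi).
\]
In the next two lemmas $m\ge1$. Then $s\ge1$, so $N\ge3$ and $a<\nu\le X$.

\begin{lemma}\label{lem2}
For all $k$ and $\xi$ we have $(T^m\phi)(k,\xi)\ge\phi(k,\xi)/\rho(\xi)$.
\end{lemma}

\begin{proof}
Fix $\xi$, let $X\ge\nu$ be real, and write $\log\phi=\psi(X^2-\nu^2)$. We claim that $\psi$ is convex on $[0,\infty)$. By \eqref{dP},
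\[
\psi''=\frac1{2X^3}\int_0^\infty\chi(t)\,\frac t{\sinh t}\cos\xi t\dd t,\qquad\chi(t)=(1+X|t|)e^{-X|t|}\frac{\sinh at}t .
\]
The function $t/\sinh t$ has a positive Fourier transform, so it suffices to show $\widehat\chi\ge0$. Put $A=(X-a)^2+\xi^2$ and $B=(X+a)^2+\xi^2$. Then
\[
\int_0^\infty\chi(t)\cos\xi t\dd t=\frac14\log\frac BA+\frac X2\Big(\frac{X-a}A-\frac{X+a}B\Big)\ge\frac{B-A}{4B}-\frac{aX}B=0,
\]
where we used $X>a$ and $A<B$. This proves the claim.

The coefficients in $Z_kZ_l=\sum_jg_{klj}Z_j$ are nonnegative by Dougall's formula \cite[Section 6.8]{AAR99}. Compare values and derivatives at $z=1$, using $Z_j'(1)=c_j/(N-1)$. This gives
\[
\sum_jg_{klj}=1,\qquad\sum_jg_{klj}c_j=c_k+c_l .
\]
Jensen's inequality and the convexity of $\psi$ now yield
\[
\sum_jg_{klj}\phi(j)\ge e^{\psi(c_k+c_l)}\ge e^{\psi(c_k)+\psi(c_l)-\psi(0)}=\frac{\phi(k)\phi(l)}{\phi(0)} .
\]
Write $z^m=\sum_l\pi_lZ_l$ with $\pi_l\ge0$, multiply by $\pi_l$ and sum over $l$. By \eqref{Tm} the result is $(T^m\phi)(k)\ge\phi(k)\Phi_m/\Phi_0$.
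\end{proof}

Let $\mathcal P$ be the set of Fourier transforms of finite nonnegative measures on $\R$. It is closed under sums and products, and under series that converge at $\xi=0$.

\begin{lemma}\label{lem3}
We have $\rho\in1+\mathcal P$.
\end{lemma}

\begin{proof}
The function $\rho$ is a product of quotients $\Phi_j/\Phi_{j+2}$, together with $\Phi_0/\Phi_1$ if $m$ is odd. Integrating \eqref{dP} over $\nu\le X\le\nu+1$ gives
\[
\frac{\Phi_0}{\Phi_1}=\frac{P_a(1,\xi)}{P_a(0,\xi)}=\exp\Big(2\int_0^\infty e^{-\nu t}\,\frac{1-e^{-t}}t\,\frac{\sinh at}{\sinh t}\cos\xi t\dd t\Big)\in1+\mathcal P .
\]
Put $d_j=\Phi_j-\Phi_{j+2}$ and $y_j=d_j/\Phi_{j+2}$. It remains to show that $y_j\in\mathcal P$.

Let $\varkappa=\frac N2-a>1$ and $H(z)=\int_\R(\cosh t-z)^{-\varkappa}\cos\xi t\dd t$. By the kernel formula after \eqref{Riesz}, with $c=c(N,a)>0$,
\[
\Phi_j=c\int_{-1}^1z^jH(z)(1-z^2)^{\frac{N-3}2}\dd z,\qquad d_j=c\int_{-1}^1z^jH(z)(1-z^2)^{\frac{N-1}2}\dd z .
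\]
On the function $(\cosh t-z)^{-\varkappa}$, the operators $\partial_t^2$ and $\varkappa^2+(2\varkappa+1)z\partial_z-(1-z^2)\partial_z^2$ agree. Hence
\[
(1-z^2)H''-(2\varkappa+1)zH'=(\xi^2+\varkappa^2)H .
\]
Multiply by $z^j(1-z^2)^{(N-1)/2}$ and integrate by parts. Near $z=1$ we have $|H|+(1-z)|H'|\le C(1-z)^{1/2-\varkappa}$, so the boundary terms are $O((1-z)^a)$. At $z=-1$ they vanish because $H$ is smooth there. We obtain
\[
(\xi^2+B_j)d_j=j(j-1)d_{j-2}+2a(N-1)\Phi_{j+2},
\]
where $B_j=\varkappa^2+j(j+N)+2a(j+1)$ and the term $d_{j-2}$ is absent for $j=0,1$. Since $d_{j-2}=y_{j-2}(1+y_j)\Phi_{j+2}$, this reads
\begin{equation}\label{rec}
\big[\xi^2+B_j-j(j-1)y_{j-2}\big]\,y_j=2a(N-1)+j(j-1)y_{j-2}.
\end{equation}
As $(\xi^2+B_j)^{-1}\in\mathcal P$, we get $y_0,y_1\in\mathcal P$.

Suppose $y_{j-2}\in\mathcal P$. At $\xi=0$ we have $H(z)>H(-z)>0$ for $z>0$, so $y_j(0)>0$. Then \eqref{rec} forces $j(j-1)y_{j-2}(0)<B_j$. The reciprocal of the bracket in \eqref{rec} therefore equals
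\[
\sum_{l\ge0}\frac{(j(j-1)y_{j-2})^l}{(\xi^2+B_j)^{l+1}}\in\mathcal P .
\]
Thus $y_j\in\mathcal P$, which completes the induction.
\end{proof}

For $\gamma=(\tau,O)$ put $h_\gamma(x)=e^{\mu\tau}h(\gamma x)$. This is the function associated with $F\circ\gamma$.

\begin{proposition}\label{propP}
There is a finite measure $R\ge R_0$ on $\mathbb G$ such that
\begin{equation}\label{key}
\mathcal Q(h)\le\int_{\mathbb G}\langle h,I_{2s}h_\gamma\rangle\dd R(\gamma)\qquad\text{whenever }|x|^{b-a}h\in L^{p'},
\end{equation}
with equality for radial $h$. If $m=0$, then $R=R_0$ and equality holds for all $h$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem3}, $\rho$ is the symbol of a finite positive measure on $\R\times\{\mathrm{Id}\}$ which dominates the unit mass at the identity. For $m=0$ we have $\rho=1$. Let $R$ be the convolution of this measure with $R_0$. By \eqref{M} and Lemmas \ref{lem1} and \ref{lem2},
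\begin{equation}\label{keysymbol}
M^{-1}\le\frac{\rho\,P_a}{P_{s+a}}=\widehat R\,P_s^{-1},
\end{equation}
with equality if $k=0$ or $m=0$. The group $\mathbb G$ acts unitarily on $H^{-s}(\mathcal C)\supset L^{p'}(\mathcal C)$, so \eqref{key} follows from \eqref{Riesz}.
\end{proof}

\section{{\bfseries Symmetry of extremal functions}}\label{secM}

We use the Riesz inequality in the strict form due to Lieb \cite[Theorems 3.7 and 3.9]{LL01}. If $f,g\ge0$ are nonzero and vanish at infinity, then $\langle f,I_{2s}g\rangle\le\langle f^*,I_{2s}g^*\rangle$. If both sides are equal and finite, then $f=f^*(\cdot-x_0)$ and $g=g^*(\cdot-x_0)$ with the same point $x_0$.

\begin{proof}[{\bf Proof of Theorems \ref{thmR} and \ref{thmM}}]
Let $h\ne0$ and $|x|^{b-a}h\in L^{p'}$. Since $b\ge a$, the level sets of $|h|$ have finite measure and
\begin{equation}\label{HL}
\||x|^{b-a}h^*\|_{p'}\le\||x|^{b-a}h\|_{p'} .
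\end{equation}
Clearly $(h_\gamma)^*=(h^*)_\gamma$. Proposition \ref{propP} and the Riesz inequality give
\begin{equation}\label{chain}
\mathcal Q(h)\le\int\langle h,I_{2s}h_\gamma\rangle\dd R\le\int\langle h^*,I_{2s}(h^*)_\gamma\rangle\dd R=\mathcal Q(h^*)<\infty .
\end{equation}

Suppose $\mathcal Q(h)=\mathcal Q(h^*)$. Then the two integrands agree $R$-a.e. The identity is an atom of $R$, so $h$ has one sign, say $h\ge0$, and $h=h^*(\cdot-x_0)$. Since $R\ge\mathfrak n$, the integrands also agree at some $\gamma$ with $\tau\ne0$. Thus $h$ and $h_\gamma$ have the same center, that is, $\gamma^{-1}x_0=x_0$. Taking norms gives $x_0=0$. So equality in \eqref{chain} forces $h=\pm h^*$. In view of \eqref{Q0}, this proves \eqref{rearr} and its equality case.

By \eqref{dual}, \eqref{HL} and \eqref{chain} we have $\mathcal S=\mathcal S_{\rad}$, and this constant is attained by Lemma \ref{lemC}. Let $u=|x|^{-\delta}V$ be any extremal. Then $h=|x|^{-\mu}|V|^{p-2}V$ attains \eqref{dual}, so $h=\pm h^*$ and $u$ is radial. Since \eqref{keysymbol} is an equality for $k=0$, the Euler-Lagrange equation reads
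\[
|x|^{-a}u=\pm c\int I_{2s}(h^*)_\gamma\dd R(\gamma),\qquad c>0 .
\]
The integral is positive and nonincreasing in $|x|$. This proves Theorem \ref{thmM}.

Finally let $m=0$ and $g=|y|^{b-a}h$. By \eqref{Q0}, the pair $(f,g)$ is extremal in \eqref{SW} exactly when $h$ attains \eqref{dual} and $f$ is a nonzero multiple of $|x|^aI_s(|y|^{-a}h)$. This gives the last assertion of Theorem \ref{thmR}.
\end{proof}

\section{{\bfseries Symmetry of solutions}}\label{secL}

The proof of Theorem \ref{thmL} tests the equation with the velocity field of Brock's continuous Steiner symmetrization \cite{Br95}. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY19} used continuous symmetrization for stationary points of interaction energies. Our operator contains rotations, which mix the directions of symmetrization, so we average over all directions. Below $\dd\omega$ is the normalized measure on $\Sph$.

Let $E$ be bounded and open, $x\in E$ and $\omega\in\Sph$. Let $\bar x$ be the midpoint of the component of $E\cap(x+\R\omega)$ containing $x$, and put $\zeta_E(x,\omega)=\bar x\cdot\omega$. This is a Borel function, because the endpoints of the component are semicontinuous. Define
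\[
\Lambda(E,\varphi)=\int_{\Sph}\int_E\zeta_E(x,\omega)\,\omega\cdot\nabla\varphi(x)\dd x\dd\omega,\qquad\Lambda(E_1,E_2)=\Lambda(E_1,I_{2s}1_{E_2}).
\]
The kernel $G(z)=c|z|^{2s-N}$ of $I_{2s}$ has a locally integrable gradient since $s>\frac12$. For $E_i\subset B_{r_i}$ this gives
\begin{equation}\label{size}
|\Lambda(E_1,E_2)|\le C\min\Big\{r_2^{2s-1}\int_{\Sph}\int_{E_1}|\zeta_{E_1}|\dd x\dd\omega,\ r_1^{2s}r_2^N\Big\}.
\end{equation}
Also $\zeta_{\gamma E}(\gamma x,O\omega)=e^\tau\zeta_E(x,\omega)$, so
\begin{equation}\label{cov}
\Lambda(\gamma E_1,\gamma E_2)=e^{2\mu\tau}\Lambda(E_1,E_2).
\end{equation}

\begin{lemma}\label{lemS}
If $E_1,E_2\subset B_r$, then with $\kappa_r=-G'(2r)/(2r)>0$,
\[
\Lambda(E_1,E_2)+\Lambda(E_2,E_1)\le-\kappa_r\int_{\Sph}\int_{E_1}\int_{E_2}\big(\zeta_{E_1}(x,\omega)-\zeta_{E_2}(y,\omega)\big)^2\dd y\dd x\dd\omega .
\]
\end{lemma}

\begin{proof}
The left side is the integral of $(\zeta_{E_1}(x,\omega)-\zeta_{E_2}(y,\omega))\,\omega\cdot\nabla G(x-y)$. Fix $\omega$ and two components $J_1,J_2$ on distinct lines parallel to $\omega$, with midpoint coordinates $\zeta_1,\zeta_2$. On $J_1\times J_2$ the variable $z=(x-y)\cdot\omega$ has a density that is symmetric and unimodal about $\zeta_1-\zeta_2$. The function $\omega\cdot\nabla G(x-y)+\kappa_rz$ is odd in $z$, and it is nonpositive when $z\ge0$ and $|x-y|\le2r$. Therefore
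\[
(\zeta_1-\zeta_2)\int_{J_1}\int_{J_2}\big(\omega\cdot\nabla G(x-y)+\kappa_rz\big)\le0 .
\]
Since $\int_{J_1}\int_{J_2}z=(\zeta_1-\zeta_2)|J_1||J_2|$, summing over components and integrating over lines and directions proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmL}}]
We divide the proof into three steps.

\medskip\noindent{\bfseries Step I: The function $|x|^\delta u$ is bounded.}
We use a blow-up argument in the manner of \cite{PQS07}. The system is invariant under $(u,v)\mapsto(\sigma^\delta u(\sigma\cdot),\sigma^{N/2+a}v(\sigma\cdot))$. If the claim fails, there are rescaled solutions $(u_n,v_n)$, with $\sigma_n\to0$ or $\sigma_n\to\infty$, and unit vectors $z_n$ with $u_n(z_n)\to\infty$.

Put $\theta=\frac{2s}{p-2}$ and $\Theta_n=u_n^{1/\theta}+v_n^{1/(\theta+s)}$. Let $x_n$ maximize $(\frac12-|x-z_n|)\Theta_n(x)$ on $\overline B_{1/2}(z_n)$, and let $r_n=1/\Theta_n(x_n)\to0$. The functions
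\[
\tilde u_n=r_n^\theta u_n(x_n+r_n\cdot),\qquad\tilde v_n=r_n^{\theta+s}v_n(x_n+r_n\cdot)
\]
are uniformly bounded on balls whose radii tend to infinity, and $\tilde u_n(0)^{1/\theta}+\tilde v_n(0)^{1/(\theta+s)}=1$. They solve \eqref{sys} with weights that converge locally uniformly to positive constants, along a subsequence.

Split each integral at $|y|=r$. The inner part is uniformly H\"older continuous. On $B_{r/2}$ the outer part is bounded and has gradient $O(1/r)$. So a subsequence converges locally uniformly, and letting $r\to\infty$ shows that the limit satisfies
\[
\tilde u=C_1I_s\tilde v+C_3,\qquad\tilde v=C_2I_s\tilde u^{p-1}+C_4,
\]
with $C_1,C_2>0$ and $C_3,C_4\ge0$. Since $I_s1=\infty$, we have $C_3=C_4=0$. Thus $\tilde u=C_1C_2I_{2s}\tilde u^{p-1}$ is bounded and positive.

If $b>a$, then $1<p-1<\frac{N+2s}{N-2s}$, and in this range the equation has no positive locally bounded solution \cite{Li04}. If $b=a$ and $|x|^{-b}u\in L^p$, then $\theta p=N$ and
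\[
\int_{B_1}\tilde u_n^p\dd x\le C\int_{\sigma_n/4<|x|<2\sigma_n}|x|^{-bp}u^p\dd x\to0 .
\]
In both cases we reach a contradiction.

\medskip\noindent{\bfseries Step II: Interaction of level sets.}
Put $w=|x|^{-a}u$ and $h=|x|^{a-bp}u^{p-1}$. Then $0<h\le C|x|^{-\mu}$ by Step I, and
\begin{equation}\label{wh}
w=|x|^{(b-a)p'}h^{p'-1},\qquad w=|x|^{-a}I_s\big(|x|^{2a}I_s(|x|^{-a}h)\big)=\int I_{2s}h_\gamma\dd R_0 .
\end{equation}
The last equality holds on $C_0^\infty(\R^N\setminus\{0\})$ by \eqref{Q0} and Proposition \ref{propP}, and extends to our $h$ by monotone convergence. All $h_\gamma$ obey the same bound $C|x|^{-\mu}$, and $1<2s<\mu<N$. Hence $w\in C^1(\R^N\setminus\{0\})$ and $|\nabla w|\le C|x|^{2s-1-\mu}$, which is locally integrable.

The set $E_\ell=\{x\ne0:h(x)>\ell\}$ is open and contained in the ball of radius $C\ell^{-1/\mu}$. Consider a line $x'+\R\omega$ with $0\neq x'\perp\omega$, and a component $(t_1,t_2)$ of $E_\ell$ on it. We have $h=\ell$ at both endpoints. By the first identity in \eqref{wh}, this component contributes
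\[
\frac{t_1+t_2}2\,\ell^{p'-1}\Big[(|x'|^2+t_2^2)^{\frac{(b-a)p'}2}-(|x'|^2+t_1^2)^{\frac{(b-a)p'}2}\Big]\ge0
\]
to $\Lambda(E_\ell,w)$. Thus $\Lambda(E_\ell,w)\ge0$ for all $\ell>0$.

For $i,j\in\mathbb Z$ let $\Delta_i=(2^{-(i+1)\mu},2^{-i\mu}]$ and
\begin{align*}
A_i&=2^{i(\mu-N-1)}\int_{\Delta_i}\int_{\Sph}\int_{E_\ell}|\zeta_{E_\ell}|\dd x\dd\omega\dd\ell,\\
K_{ij}&=\int_{\Delta_i}\int_{\Delta_j}\int_{\mathbb G}e^{\mu\tau}\Lambda(E_\ell,\gamma^{-1}E_{\ell'})\dd R_0(\gamma)\dd\ell'\dd\ell .
\end{align*}
The sequence $(A_i)$ is bounded. Apply \eqref{size} with $r_1=C2^i$ and $r_2=C2^je^{-\tau}$. With $\varrho=2^{i-j}e^\tau$ we get
\[
|K_{ij}|\le C\int\min\{A_i\varrho^{N+1-\mu},\varrho^{\mu-N}\}\dd R_0 .
\]
For small $\eta\in(0,\delta)$ the minimum is at most $CA_i^\eta e^{-\eta|\log\varrho|}$. The exponential moment in Lemma \ref{lem1} then gives
\begin{equation}\label{K1}
|K_{ij}|\le CA_i^\eta\,2^{-\eta|i-j|}.
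\end{equation}
The same bounds hold with absolute values inside all integrals, so Fubini's theorem applies. Since $h_\gamma=e^{\mu\tau}\int_0^\infty1_{\gamma^{-1}E_{\ell'}}\dd\ell'$, the second identity in \eqref{wh} yields
\begin{equation}\label{K2}
\sum_jK_{ij}=\int_{\Delta_i}\Lambda(E_\ell,w)\dd\ell\ge0 .
\end{equation}

By \eqref{cov}, the invariance of $R_0$ under inversion, and Lemma \ref{lemS},
\begin{equation}\label{K3}
K_{ij}+K_{ji}=\int_{\Delta_i}\int_{\Delta_j}\int_{\mathbb G}e^{\mu\tau}\big[\Lambda(E_\ell,\gamma^{-1}E_{\ell'})+\Lambda(\gamma^{-1}E_{\ell'},E_\ell)\big]\dd R_0\dd\ell'\dd\ell\le0 .
\end{equation}
On the diagonal we claim that, with $c>0$ independent of $i$,
\begin{equation}\label{K4}
K_{ii}\le-cA_i^2 .
\end{equation}
Replacing $h$ by $2^{i\mu}h(2^i\cdot)$, we may assume $i=0$. In \eqref{K3} keep only $\tau\in[1,2]$. There $R_0\ge c\dd\tau\dd O$ and all the sets lie in a fixed ball. By Lemma \ref{lemS} and a change of variable, $-K_{00}$ is at least a constant times the integral of
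\[
\big(\zeta_{E_\ell}(x,\omega)-e^{-\tau}\zeta_{E_{\ell'}}(y,O\omega)\big)^2
\]
over $\ell,\ell'\in\Delta_0$, $x\in E_\ell$, $y\in E_{\ell'}$, $\omega\in\Sph$, $O\in SO(N)$ and $\tau\in[1,2]$. The functions $1$ and $e^{-\tau}$ are linearly independent, so $\int_1^2(\zeta-e^{-\tau}\zeta')^2\dd\tau\ge c|\zeta||\zeta'|$ for all real $\zeta,\zeta'$. As $O\omega$ is uniformly distributed, the remaining integral factorizes and \eqref{K4} follows.

\medskip\noindent{\bfseries Step III: Conclusion.}
Sum \eqref{K2} over $|i|\le n$. Use \eqref{K3} and \eqref{K4} for $|j|\le n$, and \eqref{K1} for $|j|>n$. This gives
\[
\sum_{|i|\le n}A_i^2\le C\sum_{|i|\le n}A_i^\eta\,2^{-\eta(n-|i|)} .
\]
The right side is bounded in $n$, so $\sum A_i^2<\infty$ and $A_i\to0$ as $|i|\to\infty$. The right side then tends to zero, so every $A_i$ vanishes.

Thus, for a.e.\ $\omega$ and a.e.\ $\ell$, the set $E_\ell$ is symmetric about $\omega^\perp$ up to a null set. By continuity, $h$ is invariant under all reflections fixing the origin. Hence $u$ is radial, and so is $v$ by \eqref{sys}.
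\end{proof}

\begin{remark}\label{rempde}\rm
Let $s=2$, $a>0$, and let $u,v>0$ solve \eqref{pde}. By the Riesz decomposition of positive superharmonic functions, \eqref{sys} holds up to added terms $c+c'|x|^{2-N}$ with $c,c'\ge0$. All these terms vanish. A positive constant in $v$ makes $I_2(|x|^{2a}v)$ infinite. A positive constant in $u$ gives $v\ge c|x|^{2-bp}$, with the same effect, since $2a+4-bp=(p-2)\delta>0$. A term $|x|^{2-N}$ in $u$ or $v$ gives $u\ge c|x|^{-2\delta}$ near $0$. Then $|x|^{-bp}u^{p-1}\ge c|x|^{-N-(p-2)\delta}$, which is not locally integrable.
\end{remark}

\section{{\bfseries Symmetry breaking and explicit sharp constants}}\label{secO}

We shall use Lieb's result \cite{Lieb83} that extremals are radial when $m=0$ and $a\le0<b$. Indeed, rearranging $|x|^af$ and $|y|^{-b}g$ in \eqref{SW} does not decrease the double integral and does not increase $\|f\|_2$. It strictly decreases $\|g\|_{p'}$ unless $|y|^{-b}|g|$ is symmetric decreasing. For $a=0$ the form $\mathcal E$ does not depend on $m$, so this covers every $m$.

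\begin{proof}[{\bf Proof of Theorem \ref{thmO}}]
Property (P) holds for $a\ge0$ by Theorem \ref{thmM} and Lieb's result. If $m=0$, the symbol $M=P_{s+a}P_{-a}$ is unchanged under $a\mapsto-s-a$. Hence (P) also holds for $-\frac N2<a\le-s$.

For the remaining cases let $p_*=\frac{2N}{N-2s}$, and let $\mathcal S_0$ be the sharp constant for $a=b=0$. We claim that
\begin{equation}\label{gap}
\mathcal S\le\mathcal S_0<\mathcal S_{\rad}\qquad\text{when }b=a .
\end{equation}
The first inequality follows by translating compactly supported test functions to infinity. We do this in \eqref{CKN} if $m=s$, and in \eqref{SW} if $m=0$.

Let $m=s$ and $a<0$. By Plancherel's theorem, the radial symbol $M(0,\xi)$ is the value of $|D^m|x|^z|^2$ at $x=e_1$, where $z=-\delta+i\xi$. Use the expansion $|x|^z=\sum_l\binom{z/2}lx_1^{z-2l}|x'|^{2l}$ and the identity $|D^{2l}|x'|^{2l}|^2=(2l)!\,\Delta^l|x'|^{2l}$. With $(\cdot)_l$ the rising factorial, they give
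\[
M(0,\xi)=\sum_{0\le2l\le m}\frac{m!\,4^l}{(m-2l)!\,l!}\Big(\frac{N-1}2\Big)_l\,\Big|\Big(-\frac z2\Big)_l(2l-z)_{m-2l}\Big|^2 .
\]
Every term is strictly increasing in $\delta>0$. So $M(0,\xi)$ is strictly larger than the symbol for $a=0$. Evaluating at a radial minimizer gives $\mathcal S_{\rad}>\mathcal S_0$.

Now let $m=0$ and $-s<a<0$. With $f=|x|^{-N/2}F_1$ and $g=|y|^{-\mu}F_2$, the double integral in \eqref{SW} is
\[
\int_{\mathcal C}\int_{\mathcal C}\frac{F_1(t,\omega)\,e^{(a+s/2)(t-t')}\,F_2(t',\omega')}{(2\cosh(t-t')-2\,\omega\cdot\omega')^{(N-s)/2}} .
\]
For nonzero $F_1,F_2\ge0$ this is strictly convex in $a$. At $a=0$ it obeys the sharp unweighted bound. It does so at $a=-s$ too, by the reflection $t\mapsto-t$. It is therefore strictly below that bound for $-s<a<0$. Evaluating at the absolute values of a radial extremal pair gives $\mathcal S_{\rad}>\mathcal S_0$. This proves \eqref{gap}.

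Finally, fix $a$ and view both constants as functions of $p$. Testing with compactly supported $V$ gives $\limsup_{p\uparrow p_*}\mathcal S(p)\le\mathcal S(p_*)$. By H\"older's inequality, $-\log\mathcal S_{\rad}$ is convex in $1/p$. It is finite in a neighborhood of $1/p_*$, hence continuous there. So $\mathcal S<\mathcal S_{\rad}$ for $b>a$ close to $a$. Extremals exist by Lemma \ref{lemC}, and none of them is radial.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmE}}]
Here $m=0$, $a=\frac{1-s}2$ and $b=\frac1p$. Then $\delta=\frac{N-1-s}2$ and $b-a=\frac{s(N-2)}{2(N-1)}$, so \eqref{range} holds. We have $\mathcal S=\mathcal S_{\rad}$ and all extremals are radial, by Theorem \ref{thmM} if $s<1$ and by Lieb's argument if $s\ge1$. The duplication formula gives
\[
M(0,\xi)=\frac{P_{(1+s)/2}(0,\xi)}{P_{(1-s)/2}(0,\xi)}=\left|\frac{\Gamma(\frac{N-1+s}2+i\xi)}{\Gamma(\frac{N-1-s}2+i\xi)}\right|^2=4^{-s}P_s^{(n)}(0,2\xi),
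\]
where $P_s^{(n)}$ is the symbol $P_s$ in dimension $n=2N-2$. Also $p=\frac{2n}{n-2s}$. So the substitution $V(t)=W(t/2)$ turns the radial problem into the unweighted Sobolev inequality of order $s$ for radial functions on $\R^n$.

By \cite{Lieb83}, that inequality has sharp constant $\frac{\Gamma(n/2+s)}{\Gamma(n/2-s)}|\mathbb S^n|^{2s/n}$. Its radial extremals correspond to $W=A\cosh(t-t_0)^{s-n/2}$. Hence our extremals are $u=A(c+|x|)^{-(N-1-s)}$, and
\[
\mathcal S=4^{-s}\,\frac{\Gamma(N-1+s)}{\Gamma(N-1-s)}\Big(\frac{2|\Sph||\mathbb S^n|}{|\mathbb S^{n-1}|}\Big)^{2s/n}.
\]
Since $|\mathbb S^n|/|\mathbb S^{n-1}|=2^{n-1}\Gamma(n/2)^2/\Gamma(n)$, this is the stated constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR99}
Andrews, G.E., Askey, R., Roy, R.: {\em Special Functions}. Cambridge University Press (1999)

\bibitem{Br95}
Brock, F.: Continuous Steiner-symmetrization. {\em Math. Nachr.} {\bf 172}, 25--48 (1995)

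\bibitem{CKN84}
Caffarelli, L., Kohn, R., Nirenberg, L.: First order interpolation inequalities with weights. {\em Compos. Math.} {\bf 53}, 259--275 (1984)

\bibitem{CM11}
Caldiroli, P., Musina, R.: On Caffarelli-Kohn-Nirenberg-type inequalities for the weighted biharmonic operator in cones. {\em Milan J. Math.} {\bf 79}, 657--687 (2011)

\bibitem{CHVY19}
Carrillo, J.A., Hittmeir, S., Volzone, B., Yao, Y.: Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics. {\em Invent. Math.} {\bf 218}, 889--977 (2019)

\bibitem{CW01}
Catrina, F., Wang, Z.-Q.: On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions. {\em Comm. Pure Appl. Math.} {\bf 54}, 229--258 (2001)

\bibitem{CL08}
Chen, W., Li, C.: The best constant in a weighted Hardy-Littlewood-Sobolev inequality. {\em Proc. Amer. Math. Soc.} {\bf 136}, 955--962 (2008)

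\bibitem{CC93}
Chou, K.S., Chu, C.W.: On the best constant for a weighted Sobolev-Hardy inequality. {\em J. Lond. Math. Soc. (2)} {\bf 48}, 137--151 (1993)

\bibitem{DDS19}
De N\'apoli, P., Drelichman, I., Salort, A.: Weighted inequalities for the fractional Laplacian and the existence of extremals. arXiv:1705.00030

\bibitem{DT24}
Deng, S., Tian, X.: On the Stein-Weiss inequalities and higher-order Caffarelli-Kohn-Nirenberg type inequalities: sharp constants, symmetry of extremal functions. arXiv:2410.04530 (2024)

\bibitem{DEL16}
Dolbeault, J., Esteban, M.J., Loss, M.: Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces. {\em Invent. Math.} {\bf 206}, 397--440 (2016)

\bibitem{Do18}
Dong, M.: Existence of extremal functions for higher-order Caffarelli-Kohn-Nirenberg inequalities. {\em Adv. Nonlinear Stud.} {\bf 18}, 543--553 (2018)

\bibitem{FLZ26}
Fan, S., Li, G.-D., Zhang, J.: Symmetry and symmetry breaking for the general-$p$ Caffarelli-Kohn-Nirenberg inequality. arXiv:2611.38792 (2026)

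\bibitem{FS03}
Felli, V., Schneider, M.: Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type. {\em J. Differ. Equations} {\bf 191}, 121--142 (2003)

\bibitem{FL12}
Frank, R.L., Lieb, E.H.: A new, rearrangement-free proof of the sharp Hardy-Littlewood-Sobolev inequality. {\em Oper. Theory Adv. Appl.} {\bf 219}, 55--67 (2012)

\bibitem{Ho97}
Horiuchi, T.: Best constant in weighted Sobolev inequality with weights being powers of distance from the origin. {\em J. Inequal. Appl.} {\bf 1}, 275--292 (1997)

\bibitem{JL06}
Jin, C., Li, C.: Symmetry of solutions to some systems of integral equations. {\em Proc. Amer. Math. Soc.} {\bf 134}, 1661--1670 (2006)

\bibitem{Li04}
Li, Y.Y.: Remark on some conformally invariant integral equations: the method of moving spheres. {\em J. Eur. Math. Soc.} {\bf 6}, 153--180 (2004)

\bibitem{Lieb83}
Lieb, E.H.: Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities. {\em Ann. of Math. (2)} {\bf 118}, 349--374 (1983)

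\bibitem{LL01}
Lieb, E.H., Loss, M.: {\em Analysis}, 2nd edn. American Mathematical Society (2001)

\bibitem{Li86}
Lin, C.-S.: Interpolation inequalities with weights. {\em Comm. Partial Differential Equations} {\bf 11}, 1515--1538 (1986)

\bibitem{PQS07}
Pol\'a\v{c}ik, P., Quittner, P., Souplet, P.: Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. {\em Duke Math. J.} {\bf 139}, 555--579 (2007)

\bibitem{SW58}
Stein, E.M., Weiss, G.: Fractional integrals on $n$-dimensional Euclidean space. {\em J. Math. Mech.} {\bf 7}, 503--514 (1958)

\bibitem{SW71}
Stein, E.M., Weiss, G.: {\em Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press (1971)

\bibitem{SzW12}
Szulkin, A., Waliullah, S.: Sign-changing and symmetry-breaking solutions to singular problems. {\em Complex Var. Elliptic Equ.} {\bf 57}, 1191--1208 (2012)

\bibitem{Ya99}
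Yafaev, D.: Sharp constants in the Hardy-Rellich inequalities. {\em J. Funct. Anal.} {\bf 168}, 121--144 (1999)

\end{thebibliography}
\end{document}
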